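\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\EE{{\mathbb E}}
\def\FF{{\mathbb F}}
\def\GG{{\mathbb G}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\Acal{{\mathcal A}}
\def\Ocal{{\mathcal O}}
\def\Pcal{{\mathcal P}}
\def\Xcal{{\mathcal X}}
\def\ee{{\mathbf e}}
\newcommand\ch{\operatorname{ch}}
\newcommand\eprint[1]{Eprint:~\texttt{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Theta functions and the top Chern class]{Theta Functions and the\\
Top Chern Class of the Hodge Bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, valid over every field, of Ekedahl and van der Geer's
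higher genus version of the relation $12\,\lambda_1=\delta$. We read off the
Chern character of the bundle of theta functions of order $n$ from their
Fourier series and then put $n=0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Acal_g'$ be the partial compactification of the stack $\Acal_g$ of
principally polarized abelian $g$-folds in which semi-abelian varieties of
torus rank $1$ are allowed. It is smooth over $\ZZ$, and so is its boundary
divisor $D=\Acal_g'-\Acal_g$. We write $\EE$ for the Hodge bundle on $\Acal_g'$
and $\lambda_i$ for its Chern classes. The products $X\times\GG_m$, with $X$ in
$\Acal_{g-1}$, form a closed substack $B_g\subseteq D$ of codimension $g$ in
$\Acal_g'$.

Van der Geer \cite{vdG} showed that $\lambda_g$ is torsion on $\Acal_g$. In
\cite{E-vdG1} Ekedahl and van der Geer bounded its order and identified the
boundary cycle that represents it. The order has since been determined by
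Bishop and Zeng \cite{B-Z}, and we do not discuss it here. Our subject is the
cycle formula \cite[Thm.~6.2]{E-vdG1}, published as the main theorem of
\cite{E-vdG2}. It says that for every field $k$
\begin{equation}\label{main formula}
\lambda_g=(-1)^g\zeta(1-2g)\,[B_g]\qquad\text{in }CH^g_{\QQ}(\Acal_g'\otimes k).
\end{equation}
The version in \cite{E-vdG1} adds that $B_g$ may be replaced by the locus of
products with a fixed general elliptic curve. We prove both assertions.

The original proof applies Grothendieck-Riemann-Roch to the compactified
universal family $\pi$, which is not a smooth morphism. One has to expand the
contribution of the singular locus to the Todd class, find the normal bundle of
that locus, and push down the resulting polynomials in the Poincar\'e and theta
classes. Another proof was given recently by Bae, Feusi, Iribar L\'opez and
Molcho \cite{BFIM}, extending work in \cite{BMP}. They compute the class of the
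zero section of the compactified family by means of an extended Fourier
transform and a theory of weights. Pulling it back gives
\eqref{main formula} in the form of Corollary \ref{lambda and D} below.

Our proof involves no Todd class, and all it needs to know about the singular
locus is that it has codimension $2$. For even $n$ the classical theta series
of order $n$ trivialize the bundle of theta functions, up to a twist, on a level
cover of $\Acal_g$. Along $D$ they visibly vanish to the orders $\nu^2/2n$ with
$-n/2<\nu\le n/2$. This determines the Chern character of the bundle. The
answer is a polynomial in $n$, and its value at $n=0$ is
$\ch(\pi_!\Ocal)=\lambda_g+\cdots$. The Bernoulli number comes from the power
sum $\sum\nu^{2g}$.

Several ideas are borrowed. We find $\lambda_g$ in $\ch(\pi_!\Ocal)$ just as
\cite{vdG} and \cite{E-vdG1} do. On $\Acal_g$ itself, letting the order of the
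theta functions vary is van der Geer's method for obtaining relations among the
$\lambda_i$, see \cite{vdG}. On the moduli of curves, the Chern character of the
Verlinde bundle is expressed by boundary exponents in \cite{MOPPZ}, and constant
terms of sums over residues occur in Pixton's formula \cite{JPPZ}.

In the second section we list the standard facts about $\Acal_g'$ that we use.
The third section contains the computation with theta series, which expresses
$\lambda_g$ as a multiple of $D^g$. In the fourth we relate $D^g$ to $B_g$ by
the same device, and in the last we deduce the theorem.

\section{Rank one degenerations}\label{facts}

Until the last section the ground field is $\CC$. Chow groups have rational
coefficients, and the class of a closed substack is its fundamental class as a
stack (its $\QQ$-class). Pull-back along a finite flat cover is injective. Hence
identities may be checked on level covers, which are smooth quasi-projective
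varieties. We put $\ee(x)=\exp(2\pi ix)$ and $f_!=\sum(-1)^iR^if_*$.

We use the following description of $\Acal_g'$ and its universal family, see
\cite[\S1]{M2}, \cite{N} and \cite[Ch.~IV, VI]{F-C}.

\smallskip
i) Write a point of the Siegel upper half space as
$$
\tau=\begin{pmatrix}\tau_{11}&\omega^t\\ \omega&\tau'\end{pmatrix},
\qquad \omega\in\CC^{g-1},\qquad q=\ee(\tau_{11}).
$$
Then $(q,\omega,\tau')$ are \'etale coordinates on $\Acal_g'$ near
$D=\{q=0\}$. Together with $\ee(z_1),z_2,\ldots,z_g$ they are \'etale
coordinates on the universal semi-abelian variety $G$. The universal abelian
variety $\Xcal_{g-1}$, with coordinates $(\tau',\omega)$, is an \'etale double
cover $\iota\colon\Xcal_{g-1}\to D$, and $\iota^{-1}(B_g)$ is its zero section.

\smallskip
ii) There is a flat projective family $\pi\colon\Xcal_g'\to\Acal_g'$ with smooth
total space which contains $G$ as the complement of a closed subset of
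codimension $2$. It satisfies $R^i\pi_*\Ocal=\Lambda^i\EE^{\vee}$, see
\cite[VI.1.1]{F-C}. So if the $x_i$ are the Chern roots of $\EE$, then
\begin{equation}\label{structure sheaf}
\ch(\pi_!\Ocal)=\prod_{i=1}^g(1-e^{-x_i})=\lambda_g+\text{terms of higher degree}.
\end{equation}

\smallskip
iii) Let $L$ be the restriction to the diagonal of the Poincar\'e bundle $\Pcal$
on $\Xcal_g\times_{\Acal_g}\Xcal_g$. Locally on the base, the sections of $L^m$
are the holomorphic functions with
\begin{equation}\label{periodicity}
f(\tau,z+\tau u+v)=\ee\bigl(-m(u^t\tau u+2u^tz)\bigr)f(\tau,z),
\qquad u,v\in\ZZ^g.
\end{equation}
The bundle $L$ extends to a $\pi$-ample line bundle on $\Xcal_g'$ in such a way
that $f$ is a section of $L^m$ over $G$ exactly when it is holomorphic in the
coordinates of i). Indeed, over a neighbourhood of a boundary point the extension
is $\Ocal(2\Theta)$, where $\Theta$ is the relatively ample theta divisor with
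equation
$$
q^{-1/8}\sum_{r\in(1/2,0,\ldots,0)+\ZZ^g}\ee(r^t\tau r/2+r^tz)=0.
$$

\smallskip
We also need a familiar lemma.

\begin{lemma}\label{polynomial}
Let $f\colon Y\to S$ be flat and projective, with $S$ a smooth quasi-projective
variety, and let $F$ and $H$ be line bundles on $Y$. Then
$\ch(f_!(F\otimes H^m))$ is a polynomial function of $m\in\ZZ$.
\end{lemma}

\begin{proof}
If $H$ is generated by $r$ sections, the Koszul complex gives $([H]-1)^r=0$ in
$K^0(Y)$. Any line bundle is a ratio of two globally generated ones, so $[H]-1$
is always nilpotent. Now expand $[H]^m=\sum_i\binom mi([H]-1)^i$.
\end{proof}

A function is a polynomial exactly when some iterated difference of it vanishes.
This can be checked on a level cover, so the lemma applies to our stacks too.

\section{The Chern character of the bundle of theta functions}

Throughout we write $n=2m$. We take $m>0$ so large that the higher direct images
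of $L^m$ vanish. Then $V=\pi_*L^m$ is a vector bundle of rank $n^g$ on
$\Acal_g'$. For $a\in\ZZ^g$ with $-m<a_i\le m$ for all $i$ we put
$$
\theta_a(\tau,z)=\sum_{r\in a+n\ZZ^g}\ee\Bigl(\frac{r^t\tau r}{2n}+r^tz\Bigr).
$$
We recall two classical properties of these series, see \cite[Ch.~II, V]{I} and
\cite{M3}. First, for each $\tau$ they are a basis of the solutions of
\eqref{periodicity}. Second, they have weight $1/2$. Precisely, let
$\mu(\gamma,\tau)$ be the usual factor of automorphy of $\det\EE$. Then the
action of $\gamma\in\mathrm{Sp}_{2g}(\ZZ)$ on sections of $L^m$ satisfies
\begin{equation}\label{transformation}
\gamma^*\theta_a=\mu(\gamma,\tau)^{1/2}\sum_{a'}\rho_{aa'}(\gamma)\,\theta_{a'}
\end{equation}
with a constant invertible matrix $\rho(\gamma)$, and for a suitable multiple $N$
of $2n$ we have $\rho(\gamma)=\pm1$ on the principal congruence subgroup
$\Gamma(N)$.

\begin{lemma}\label{frame}
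The functions $q^{-a_1^2/2n}\,\theta_a$ form a local basis of $V$ at every point
with $q=0$.
\end{lemma}

\begin{proof}
In a term with $r_1=a_1+nl$ the exponent of $q$ is
$$
\frac{r_1^2-a_1^2}{2n}=l(a_1+ml).
$$
This is a non-negative integer because $|a_1|\le m$, and it is zero for $l=0$.
Hence our functions are sections of $L^m$ over $G$, and by Hartogs' theorem they
extend over $\Xcal_g'$. On a fibre with $q=0$ the function with index $a$ is a
non-zero Fourier series in $z$ whose frequencies lie in $a+n\ZZ^g$. These cosets
are disjoint, so the $n^g$ sections are linearly independent on that fibre.
\end{proof}

\begin{proposition}\label{chern character}
For all large $m$ we have on $\Acal_g'$
$$
e^{\lambda_1/2}\,\ch(\pi_!L^m)=n^{g-1}\sum_{-m<\nu\le m}
\exp\Bigl(\frac{\nu^2}{2n}D\Bigr).
$$
\end{proposition}

\begin{proof}
We pull back to the finite flat cover $S\to\Acal_g'$ defined by $\Gamma(N)$. Its
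boundary $D_S$ is a disjoint union of smooth divisors, permuted transitively by
$\mathrm{Sp}_{2g}(\ZZ)$. One of them, say $D_1$, has local equation $q^{1/N}=0$.
Thus $D$ pulls back to $ND_S$.

On $\Gamma(N)$ the scalar $\rho\,\mu^{1/2}$ in \eqref{transformation} is a factor
of automorphy, and it defines a square root $M$ of $\det\EE$. The translation
$\tau_{11}\mapsto\tau_{11}+N$ fixes each $\theta_a$, so the factor equals $1$ on
it and the square root extends across $D_1$. By \eqref{transformation}, every
$\gamma\in\mathrm{Sp}_{2g}(\ZZ)$ lifts to $M$ so as to preserve the $\CC$-span of
the sections $\theta_a$ of $V\otimes M$. Hence $M$ and these sections extend over
all of $S$. They are algebraic, by the algebraic theory of theta functions
\cite{M3}. We obtain a map
$$
(\theta_a)\colon\ \bigoplus_a\Ocal_S\longrightarrow V\otimes M
$$
which is an isomorphism outside $D_S$.

Put $d_a=Na_1^2/2n$, a non-negative integer. By Lemma \ref{frame}, near $D_1$ our
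map is the inclusion of $\bigoplus_a\Ocal$ in $\bigoplus_a\Ocal(d_aD_1)$. By
symmetry the same holds near each of the other components, after a constant
change of basis. The components are disjoint, so the cokernel is isomorphic to
$\bigoplus_a\Ocal(d_aD_S)/\Ocal$. Therefore
$$
[V\otimes M]=\sum_a[\Ocal(d_aD_S)]\qquad\text{in }K_0(S).
$$
Now take Chern characters, and note that each value of $a_1$ occurs $n^{g-1}$
times.
\end{proof}

Let $b_i(x)$ be the Bernoulli polynomials and $b_{2g}=b_{2g}(0)=b_{2g}(1)$ the
Bernoulli number, so that $\zeta(1-2g)=-b_{2g}/2g$.

\begin{corollary}\label{lambda and D}
On $\Acal_g'$ we have $\displaystyle\lambda_g=\frac{b_{2g}}{2^g\,g!}\,D^g$.
\end{corollary}

\begin{proof}
In degree $g$ the proposition reads
$$
\bigl[e^{\lambda_1/2}\ch(\pi_!L^m)\bigr]_g
=\frac1n\sum_{-m<\nu\le m}\nu^{2g}\cdot\frac{D^g}{2^g\,g!}
=\frac{b_{2g+1}(1+m)-b_{2g+1}(1-m)}{2m\,(2g+1)}\cdot\frac{D^g}{2^g\,g!}.
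$$
The last expression is a polynomial in $m$, and by Lemma \ref{polynomial} so is
the first. They agree for large $m$, hence also at $m=0$. There the first is
$\lambda_g$ by \eqref{structure sheaf}. The last is $b_{2g}D^g/(2^gg!)$, since
$b_{2g+1}'(x)=(2g+1)\,b_{2g}(x)$.
\end{proof}

\begin{example}
For $g=1$ the proposition gives
$$
c_1(\pi_!L^m)=\frac{n^2+2}{24}\,D-\frac n2\,\lambda_1,
$$
and $n=0$ yields $\lambda_1=D/12$.
\end{example}

\section{The self-intersection of the boundary}

The next lemma is a well-known consequence of the work of Deninger and Murre
\cite{D-M}. We include a proof, which combines a computation of Mukai \cite{Mu}
with another evaluation at $m=0$.

\begin{lemma}\label{zero section}
Let $Z$ be the zero section of $\pi\colon\Xcal_h\to\Acal_h$ and let
$\ell=c_1(L)$. Then $\ell^h=2^h\,h!\,[Z]$.
\end{lemma}

\begin{proof}
We may assume $h\ge1$. Let $p_1$, $p_2$ and $\sigma$ be the projections and the
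sum map of $\Xcal_h\times_{\Acal_h}\Xcal_h$, and put
$F_m=p_{2!}(\Pcal\otimes p_1^*L^m)$. Since $\Pcal$ is symmetric and bilinear, we
have $(1\times[n])^*\Pcal=\Pcal^n$ and $[n]^*\ell=n^2\ell$, and also
$\sigma^*L^m=\Pcal^n\otimes p_1^*L^m\otimes p_2^*L^m$. Flat base change gives
$$
[n]^*F_m=p_{2!}(\sigma^*L^m)\otimes L^{-m}=\pi^*(\pi_!L^m)\otimes L^{-m}.
$$
For large $m$, Proposition \ref{chern character} restricted to $\Acal_h$ says
that $\ch(\pi_!L^m)=n^he^{-\lambda_1/2}$. As $[n]^*$ is injective, we get
$\ch(F_m)=n^h\exp(-\lambda_1/2-\ell/2n)$. In degree $h$ this is
$$
\ch_h(F_m)=\frac{(-1)^h}{2^h\,h!}\,(n\lambda_1+\ell)^h,
$$
and by Lemma \ref{polynomial} it remains true for $m=0$. The sheaves
$R^ip_{2*}\Pcal$ are supported on $Z$. At its generic point they have length $1$
for $i=h$ and vanish otherwise \cite[\S13]{M1}. The leading term of the Chern
character of a sheaf is the cycle of the sheaf \cite[Ex.~18.3.11]{Fu}, so
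$\ch_h(F_0)=(-1)^h[Z]$.
\end{proof}

\begin{proposition}\label{self-intersection}
On $\Acal_g'$ we have $D^g=(-2)^{g-1}(g-1)!\,[B_g]$.
\end{proposition}

\begin{proof}
We first recall why $\iota^*\Ocal(-D)\cong L$ on $\Xcal_{g-1}$, cf.\ \cite{M2}.
The change of chart that sends $\omega$ to $\omega+\tau'u+v$ multiplies $q$ by
$\ee(u^t\tau'u+2u^t\omega)$. So a conormal vector $f(\tau',\omega)\,dq$ is
invariant exactly when $f$ satisfies \eqref{periodicity} with $m=1$, and the two
bundles agree on the fibres over $\Acal_{g-1}$. Both are trivial on the zero
section $\omega=0$, where $\mathrm{Sp}_{2g-2}(\ZZ)$ fixes $q$. Hence they are
isomorphic.

Lemma \ref{zero section} now gives
$\iota^*(D^{g-1})=(-2)^{g-1}(g-1)!\,[Z]$. As $Z=\iota^{-1}(B_g)$, the restriction
of $D^{g-1}$ to $D$ is $(-2)^{g-1}(g-1)!\,[B_g]$. We push this forward to
$\Acal_g'$.
\end{proof}

\section{Two cycles representing $\lambda_g$}

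Now let $k$ be any field. Let $E$ be an elliptic curve over $k$ with invariant
$j\ne0,1728$; after extending $k$ this includes the generic curve. We write
$[\Acal_{g-1}\times\{j\}]$ for the class of the closure in $\Acal_g'\otimes k$ of
the locus of products $X\times E$.

\begin{theorem}[Ekedahl, van der Geer]
For every $g\ge1$ and every field $k$ we have
$$
\lambda_g=(-1)^g\zeta(1-2g)\,[B_g]\qquad\text{in }CH^g_{\QQ}(\Acal_g'\otimes k).
$$
Moreover, $[\Acal_{g-1}\times\{j\}]=[B_g]$ for every $j$ as above.
\end{theorem}

\begin{proof}
Over $\CC$, Corollary \ref{lambda and D} and Proposition \ref{self-intersection}
give
$$
\lambda_g=(-1)^{g-1}\frac{b_{2g}}{2g}\,[B_g]=(-1)^g\zeta(1-2g)\,[B_g].
$$
Extension of the ground field is injective on rational Chow groups, so this holds
over $\QQ$. The stacks $\Acal_g'$ and $B_g$ are smooth over $\ZZ$, and $\EE$ is
defined over $\ZZ$. Hence specialization \cite[\S20.3]{Fu}, applied on a cover of
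level prime to $p$, gives the same identity over $\FF_p$. From the prime field it
passes to $k$.

For the second assertion we use the $j$-line, as in \cite[\S5]{E-vdG1}. Let
$U\subseteq\Acal_{g-1}'\times\Acal_1'$ be the open substack where at most one
factor degenerates. Taking products defines a morphism
$\varphi\colon U\to\Acal_g'$, see \cite[IV.5.7]{F-C}. It is proper by the
semi-stable reduction theorem, because torus ranks add in a product. Let $J$ be
the $j$-invariant of the second factor. It is \'etale away from $0$ and $1728$
and has a simple pole at $q=0$. So the divisor of $J-j$ on $U$ is
$$
\Acal_{g-1}'\times\{j\}-\Acal_{g-1}\times\{\infty\},
$$
with both substacks reduced. For generic $X$ there are no non-zero homomorphisms
between $X$ and $E$, or between $X$ and $\GG_m$. Thus $X\times E$ and
$X\times\GG_m$ determine their factors canonically and have no automorphisms
beyond those of the factors. It follows that $\varphi$ maps each of the two
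substacks with degree $1$ onto its image. Pushing the divisor forward gives
$[\Acal_{g-1}\times\{j\}]-[B_g]=0$.
\end{proof}

\begin{example}
For $g=1,2,3,4$ the class $[B_g]$ equals $12\,\lambda_1$, $120\,\lambda_2$,
$252\,\lambda_3$ and $240\,\lambda_4$.
\end{example}

\end{document}
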